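\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Op}{\mathcal O_p}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of tangent cones by countability]{A countability proof of the uniqueness of tangent cones of K\"ahler-Einstein metrics with crepant singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a polarized Calabi-Yau variety or a canonically polarized variety, with crepant singularities. We give a short proof of Fu's theorem that the K\"ahler-Einstein metric of $X$ has a unique tangent cone at each point. We show that only countably many cones can occur at a given point, and conclude by connectedness. The proof needs no intermediate degeneration, no Hilbert scheme and no K-stability.
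\end{abstract}

\maketitle

\section{Introduction}

A singular solution of a geometric equation is usually studied by magnifying it at a point, and one wants to know whether the limit depends on the chosen scales. For minimal varieties, Simon \cite{Si} showed that it does not if one limit is a multiplicity one cone with smooth link. For a noncollapsed limit of manifolds with Ricci curvature bounded below, all such magnified limits are metric cones \cite{CC}, but different scales can give different cones \cite{CN2}. For Einstein metrics, uniqueness in the presence of a smooth link is due to Cheeger-Tian \cite{CT}, under an integrability hypothesis, and to Colding-Minicozzi \cite{CM}. Donaldson-Sun \cite{DS2} proved uniqueness with no hypothesis on the link for limits of polarized K\"ahler-Einstein manifolds.

Singular K\"ahler-Einstein metrics also come from pluripotential theory, through the work of Eyssidieux-Guedj-Zeriahi \cite{EGZ}. If the variety $X$ has a crepant resolution, then by Rong-Zhang \cite{RZ} and Song \cite{S} the metric completion of $X_{reg}$ is a noncollapsed limit space homeomorphic to $X$. So it makes sense to speak of tangent cones at a point of $X$. The approximating manifolds are not polarized, and the theorem of Donaldson-Sun does not apply. Fu \cite{Fu} carried their proof over to this setting and obtained the next two theorems. The purpose of this note is to prove them more simply.

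\begin{theorem}\label{main1}
Let $X$ be a projective Calabi-Yau variety with crepant singularities, $L$ an ample line bundle, and $\omega\in c_1(L)$ the Ricci-flat metric with bounded local potentials. Then $(X,\omega)$ has exactly one tangent cone at each point.
\end{theorem}

\begin{theorem}\label{main2}
Let $X$ be a projective variety with crepant singularities and $K_X$ ample, and let $\omega\in c_1(K_X)$ be the K\"ahler-Einstein metric with bounded local potentials. Then $(X,\omega)$ has exactly one tangent cone at each point.
\end{theorem}

\begin{remark}
As in \cite{Fu}, uniqueness holds in the strong sense. The tangent cones at a point are normal affine varieties with klt singularities, and any two are related by a vertex-preserving isometry which is an isomorphism of varieties.
\end{remark}

The proofs in \cite{DS2,Fu} filter the local ring by order of vanishing and construct adapted sequences of bases. They then show that the graded ring is finitely generated and that its spectrum degenerates to each tangent cone in a multigraded Hilbert scheme. This requires control of the images of small balls under maps to $\mathbb C^N$. Donaldson-Sun finish by comparing nearby cones in a slice of the Hilbert scheme. Fu finishes with the theorems of Li-Xu \cite{LX} and Li-Wang-Xu \cite{LWX} on K-semistable cones. The recent extensions \cite{HZ,Ka} also follow the route of \cite{DS2}.

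We omit these constructions by first proving something weaker: \emph{there are only countably many tangent cones at a point}. Cut off the coordinate ring of a tangent cone at degree $D$, and regard its multiplication table as a vector. For fixed $D$, all these vectors lie in one orbit closure. An orbit closure contains only finitely many orbits with reductive stabilizer. For each cone there is a $D$ for which the table determines the cone and has reductive stabilizer. Since we only want countability, $D$ may depend on the cone, and no uniformity has to be proved. A connectedness argument then gives uniqueness.

The only link needed between $X$ and a tangent cone $C$ is that polynomials on $C$ are limits of holomorphic functions on $X$. We get this from H\"ormander's estimate on one fixed Stein neighbourhood. The vanishing of $H^1(C_{reg},\mathbb R)$ removes the holonomy problem of \cite{DS1}, so we need neither iterated tangent cones nor a partial $C^0$ estimate.

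Several ideas are borrowed. The grafting of Gaussian sections, the three circle lemma, the filtration, the use of algebraicity to fix the spectrum, and the use of a slice at a point with reductive stabilizer are due to Donaldson-Sun \cite{DS1,DS2}. Working directly on the rescalings of the singular space is Fu's idea. Besides standard theory and the description of $X$ as a limit space, we quote two results that predate \cite{Fu}. One is the theorem of Liu-Sz\'ekelyhidi \cite{LS} that each tangent cone is an affine variety. The other is the cone version of the theorems of Futaki, Matsushima and Bando-Mabuchi. Each concerns a single cone, and neither relates that cone to the local ring of $X$.

\section{Preliminaries}\label{prelim}

A normal projective variety $X$ with $K_X$ $\mathbb Q$-Cartier has \emph{crepant singularities} if it has a projective resolution $\pi:X'\to X$ with $K_{X'}=\pi^*K_X$. It is \emph{Calabi-Yau} if $K_X$ is torsion. Let $(X,\omega)$ be as in Theorem \ref{main1} or \ref{main2}, of dimension $n\geq2$. On $X_{reg}$ we have $\Ric(\omega)=-\kappa\omega$, with $\kappa=0$ or $1$ respectively.

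Fix $p\in X$. By the defining Monge-Amp\`ere equation \cite{EGZ}, a small connected Stein neighbourhood $U$ of $p$ carries a function $\varphi$ and a generator $\Omega$ of some $qK_X$ such that
\begin{equation}\label{local}
\omega=\ddbar\varphi,\qquad \varphi\ \text{ and }\ \log|\Omega|_\omega\ \text{ are bounded on }U_{reg}.
\end{equation}

\subsection{Gromov-Hausdorff limits}

For a noncollapsed limit space $Z$, let $\Reg(Z)$ be the set of points with Euclidean tangent cone, and let $\Sigma(Z)$ be its complement.

\begin{theorem}[\cite{RZ}, {\cite[Theorems 1.1, 1.2 and Sections 3, 4]{S}}]\label{song}
The identity of $X_{reg}$ extends to a homeomorphism from the metric completion of $(X_{reg},\omega)$ onto $X$, and $\Reg(X)=X_{reg}$. There are K\"ahler metrics on $X'$ with $\Ric\geq-\kappa$, Ricci-flat if $\kappa=0$, which converge to $\omega$ smoothly over $X_{reg}$ and to $X$ in the Gromov-Hausdorff sense.
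\end{theorem}

For $i\geq0$, let $X_i$ be $X$ with base point $p$ and metric $\omega_i=4^i\omega$. A cone is isometric to its own rescalings, so every tangent cone at $p$ is the limit of a subsequence of the $X_i$. By a diagonal argument it is also a noncollapsed limit of smooth K\"ahler manifolds. We use volume comparison, volume convergence and the uniform local Sobolev inequality on these spaces without comment \cite{CC}.

\begin{lemma}\label{regular}
Let $Z$ be $X$ or a tangent cone at $p$. Then $\Reg(Z)$ is an open, dense, convex subset and a smooth Riemannian manifold, and $\Sigma(Z)$ has Hausdorff dimension at most $2n-4$. At points of $\Sigma(Z)$ the volume density is at most $1-\epsilon(n)$, where $\epsilon(n)>0$.
\end{lemma}

If $\kappa=0$, then $Z$ is a noncollapsed limit of Ricci-flat K\"ahler manifolds, and this is the standard structure theory \cite{And,CC,CCT,CN1}. The case $\kappa=1$ is treated in Section \ref{canonical}. No other step distinguishes the two cases.

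Suppose $X_i\to C$ along a subsequence, and let $x\in\Reg(C)$. Small balls about $x$ have almost Euclidean volume. Hence so do all small balls in $X_i$ with centre near $x$, for large $i$. By Lemma \ref{regular} these centres lie in $X_{reg}$, where $\omega_i$ is Einstein, and Anderson's theorem \cite{And} bounds the curvature there. After passing to a subsequence, we can therefore identify each compact subset of $\Reg(C)$ with a subset of $U_{reg}$ for large $i$, so that the metrics and complex structures converge smoothly. From now on, $X_i\to C$ means convergence in this sense along a subsequence.

Let $o$ be the vertex of $C$, and put $r=\dist(o,\cdot)$ and $\psi=r^2/2$. On $\Reg(C)$ the dilations are holomorphic and the K\"ahler form is $\omega_C=\ddbar\psi$. An \emph{isomorphism} of tangent cones is a vertex-preserving isometry which is holomorphic on the regular set. If $X_i\to C$, then the spaces $X_{i+1}$ converge to a rescaling of $C$, which is isomorphic to $C$.

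\subsection{Ricci-flat cones}

The diagonal sequence of smooth K\"ahler manifolds can be chosen to induce the above complex structure on $\Reg(C)$. So the following theorem applies.

\begin{theorem}[{\cite[Theorem 1]{LS}}]\label{affine}
Let $C$ be a tangent cone of a noncollapsed limit of complete K\"ahler manifolds with Ricci curvature bounded below. There are continuous functions $z_1,\dots,z_N$ on $C$, holomorphic on the regular set and homogeneous of positive degrees under dilation, which map $C$ homeomorphically onto a normal affine variety in $\mathbb C^N$.
\end{theorem}

We identify $C$ with this variety. A holomorphic homeomorphism onto a normal space is biholomorphic, so $\Reg(C)\subset C_{reg}$. The coordinate ring is graded by degree of homogeneity: $R(C)=\bigoplus_{d\geq0}R_d(C)$.

\begin{definition}\label{conedef}
A \emph{Fano cone} is an affine variety $C$ with klt singularities and a grading $R=\bigoplus_{d\geq0}R_d$ of its coordinate ring by real numbers, with $R_0=\mathbb C$. We write $\Aut(C)$ for the group of graded automorphisms of $R$. A number $t\in\mathbb C$ acts on $C$ by multiplying $R_d$ by $e^{td}$.

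A \emph{Ricci-flat cone metric} is a smooth K\"ahler metric $\ddbar\psi$ on $C_{reg}$ in which a homogeneous generator of some $qK_C$ has constant norm. Here $\psi$ is required to be continuous on $C$, positive off the vertex, and multiplied by $e^{2\operatorname{Re}t}$ under the action of $t$.
\end{definition}

\begin{theorem}[{\cite[Proposition 2.21 and Appendix]{DS2}}]\label{classical}
Let $C$ be a Fano cone admitting a Ricci-flat cone metric.
\begin{enumerate}
\item Every $d$ with $R_d\neq0$ is an algebraic number.
\item $\Aut(C)$ is reductive.
\item Any two Ricci-flat cone metrics on $C$ differ by an element of $\Aut(C)$.
\end{enumerate}
\end{theorem}

These facts are proved by pluripotential theory on $C$ itself. The first comes from the volume minimization principle \cite{MSY}, and the other two from Berndtsson's convexity theorem \cite{Be}. See also \cite{LX,Li} for Ricci-flat metrics on general Fano cones.

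\section{Analytic tools}\label{tools}

\subsection{Elliptic estimates}

Let $Z$ be some $X_i$ or a tangent cone. Given a compact set $K\subset Z$ and $\epsilon>0$, there is a Lipschitz function $\chi:Z\to[0,1]$, vanishing near $K\cap\Sigma(Z)$, with
\begin{equation}\label{cutoff}
\int_Z\big((1-\chi)^2+|\nabla\chi|^2\big)<\epsilon.
\end{equation}
Indeed, by Lemma \ref{regular} we can cover $K\cap\Sigma(Z)$ by finitely many balls of radii $\rho_j$ with $\sum\rho_j^{2n-2}$ as small as we like. Take the minimum of the usual cutoff functions of these balls.

\begin{lemma}\label{elliptic}
Let $B=B(x,2\rho)\subset Z$. Let $u$ be locally Lipschitz on $B\cap\Reg(Z)$, and bounded on $K\cap\Reg(Z)$ for each compact $K\subset B$.
\begin{enumerate}
\item If $u\geq0$ and $\Delta u\geq-Au$ weakly on $B\cap\Reg(Z)$, then $u\leq c\|u\|_{L^2(B)}$ on $B(x,\rho)\cap\Reg(Z)$.
\item If $\Delta u$ equals a constant $a$ on $B\cap\Reg(Z)$, then $u$ extends to $B(x,\rho)$ with Lipschitz constant at most $c(|a|+\|u\|_{L^2(B)})$.
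\end{enumerate}
The constant $c$ depends only on $X$, $\rho$ and $A$.
\end{lemma}

\begin{proof}
Let $\eta$ be a Lipschitz function with compact support $K\subset B$, and let $\chi$ be as in \eqref{cutoff}. Testing against $\eta^2\chi^2u$ bounds $\int\eta^2\chi^2|\nabla u|^2$ independently of $\epsilon$. Letting $\epsilon\to0$, we see that $u\in W^{1,2}_{loc}(B)$ and that the inequality or equation holds weakly on all of $B$. Now (1) follows by Moser iteration.

On an $\mathrm{RCD}(-1,2n)$ space, such as the Ricci limit space $Z$, a weak solution of $\Delta u=a$ has interior Lipschitz constant at most $c(|a|+\sup|u|)$, by \cite{J}. Applying (1) to $|u|+|a|$ to bound the supremum, we get (2).
\end{proof}

\subsection{The structure of one tangent cone}

The klt property below is also proved in \cite{Fu}; see \cite{HS} for related results. The identification of the regular sets follows the method of \cite{DS1}.

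\begin{proposition}\label{onecone}
Every tangent cone $C$ is a Fano cone with $\Reg(C)=C_{reg}$, and $\omega_C$ is a Ricci-flat cone metric. Moreover $H^1(C_{reg},\mathbb R)=0$.
\end{proposition}

\begin{proof}
The function $\log|\Omega|_\omega$ is bounded and has constant Laplacian, so it is continuous at $p$ by Lemma \ref{elliptic}. The norm of $2^{qni}\Omega$ in the metric $\omega_i$ is $|\Omega|_\omega$. Hence a subsequence of these forms converges on $\Reg(C)$ to a holomorphic form $\Omega_C$ of constant nonzero norm. This form is parallel, and so homogeneous.

By Lemma \ref{elliptic} the coordinates $z_j$ are locally Lipschitz. So $\Sigma(C)$ has dimension at most $2n-4$ also as a subset of $\mathbb C^N$. Holomorphic functions of $n$ variables extend across closed sets of zero $(2n-2)$-dimensional measure \cite{Sh}. Thus $\Omega_C$ and its inverse extend to $C_{reg}$, and $\Omega_C$ generates $qK_C$. The measure $|\Omega_C\wedge\overline\Omega_C|^{1/q}$ is a constant multiple of $\omega_C^n$, so it has finite mass near each point of $C$. By \cite[Lemma 6.4]{EGZ} this means that $C$ is klt.

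Take coordinates $w$ near a point $x\in C_{reg}$. On $\Reg(C)$, the Lipschitz bound gives $(\psi_{j\bar k})\geq c^{-1}I$, and $\det(\psi_{j\bar k})$ is the restriction of a smooth positive function $F$. Hence $(\psi_{j\bar k})\leq cI$ there. The set $\Sigma(C)$ is polar in this chart, so the continuous functions $\psi$ and $c|w|^2-\psi$ are subharmonic across it. Thus $\psi$ has bounded Euclidean Laplacian. It lies in $W^{2,s}_{loc}$ for all $s<\infty$, and is a plurisubharmonic solution of $\det(\psi_{j\bar k})=F$. Solutions with bounded Laplacian are $C^{2,\alpha}$ by the Evans-Krylov theorem in the form \cite{W}, and hence smooth. So $\omega_C$ extends to a smooth K\"ahler metric near $x$. This metric induces the distance of $C$ near $x$, because $\Reg(C)$ is dense and convex, and deleting a closed set of codimension four does not change Riemannian distances. Therefore $x\in\Reg(C)$. The flow of $Jr\partial_r$ preserves $r$, so $\omega_C$ satisfies Definition \ref{conedef}.

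The last assertion uses only that $C$ is contractible and Stein, with rational singularities \cite[Theorem 5.22]{KM}. Let $\widetilde C\to C$ be a projective resolution which is an isomorphism over $C_{reg}$, with exceptional divisors $E_j$. Then $H^1(\widetilde C,\mathcal O)=0$. A nowhere zero holomorphic function on $\widetilde C$ descends to $C$, so it has a logarithm. The exponential sequence now gives $H^1(\widetilde C,\mathbb Z)=0$, and the sequence of the pair $(\widetilde C,C_{reg})$ becomes
\[
0\to H^1(C_{reg},\mathbb Q)\to\bigoplus_j\mathbb QE_j\to H^2(\widetilde C,\mathbb Q).
\]
An exceptional divisor of degree zero on all contracted curves is zero, by the negativity lemma \cite[Lemma 3.39]{KM}. So the last map is injective.
\end{proof}

\subsection{Approximation of holomorphic functions}

We use the following form of H\"ormander's estimate \cite[Th\'eor\`eme 4.1]{De}. Let $\omega'$ be a K\"ahler metric, not necessarily complete, on a Stein manifold, and let $\phi$ be a smooth function with $\ddbar\phi+\Ric(\omega')\geq\frac12\omega'$. Then for each $\dbar$-closed $(0,1)$-form $\tau$ in $L^2(e^{-\phi})$, there is a solution of $\dbar u=\tau$ with $\int|u|^2e^{-\phi}\leq2\int|\tau|^2e^{-\phi}$.

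\begin{proposition}\label{lift}
Suppose $X_i\to C$ and $f\in R(C)$. For large $i$ there are holomorphic functions $f_i$ on the ball of radius $2$ about $p$ in $X_i$ which converge uniformly to $f$.
\end{proposition}

\begin{proof}
Put $\varphi_i=4^i\varphi$. A subscript $i$ on an operator refers to the complex structure of $X_i$, and $d^c=\frac{\sqrt{-1}}2(\dbar-\partial)$.

\smallskip
\textbf{Step 1: choice of gauge.} The real one-forms $\beta_i=d^c_i(\varphi_i-\psi)$ are defined on any compact subset of $C_{reg}$ for large $i$, and $d\beta_i=\omega_i-dd^c_i\psi\to0$ locally uniformly. We claim that there are real functions $\theta_i$ with $d\theta_i-\beta_i\to0$ locally uniformly.

Take a locally finite cover of $C_{reg}$ by small coordinate balls $D_a$, and join their centres to a base point by fixed paths. Define $\theta_{i,a}$ on $D_a$ by integrating $\beta_i$ along the path and then radially. The homotopy formula of the Poincar\'e lemma gives $d\theta_{i,a}-\beta_i\to0$. At a point of $D_a\cap D_b$, the difference $\theta_{i,a}-\theta_{i,b}$ is the integral of $\beta_i$ over a fixed loop. This loop bounds a real $2$-chain by Proposition \ref{onecone}, so the integral tends to zero by Stokes' theorem. Hence $\theta_{i,a}-\theta_{i,b}\to0$ in $C^1_{loc}(D_a\cap D_b)$, and a partition of unity proves the claim.

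The functions $\gamma_i=\frac12(\varphi_i-\psi)+\sqrt{-1}\theta_i$ now satisfy
\begin{equation}\label{gauge}
|e^{\gamma_i}|^2e^{-\varphi_i}=e^{-\psi},\qquad \dbar_i\gamma_i\to0\ \text{ locally uniformly on }C_{reg}.
\end{equation}

\smallskip
\textbf{Step 2: solving the $\dbar$-equation.} Since $f$ has polynomial growth, \eqref{cutoff} and a radial cutoff give functions $\chi\in C_c^\infty(C_{reg})$ for which
\[
\int_C\big((1-\chi)^2+|\nabla\chi|^2\big)|f|^2e^{-\psi}
\]
is arbitrarily small. Choose $\chi_i$ so that this integral tends to zero, changing $\chi_i$ sufficiently slowly with $i$. By \eqref{gauge}, the functions $\sigma_i=\chi_ife^{\gamma_i}\in C_c^\infty(U_{reg})$ satisfy
\[
\int_U|\sigma_i|^2e^{-\varphi_i}\omega_i^n\leq c,\qquad \int_U|\dbar\sigma_i|_{\omega_i}^2e^{-\varphi_i}\omega_i^n\to0.
\]
Remove from $U$ the zero set of a nonzero holomorphic function vanishing on $U_{sing}$. What remains is a Stein manifold, on which $\ddbar\varphi_i+\Ric(\omega_i)=(1-4^{-i}\kappa)\omega_i$. Solve $\dbar u_i=\dbar\sigma_i$ there, with $\int|u_i|^2e^{-\varphi_i}\omega_i^n\to0$. The holomorphic function $s_i=\sigma_i-u_i$ is square integrable, so it extends to $U_{reg}$, and then to $U$ by normality. We have
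\begin{equation}\label{L2}
\int_U|s_i|^2e^{-\varphi_i}\omega_i^n\leq c,\qquad s_ie^{-\gamma_i}\to f\ \text{ in }L^2_{loc}(C_{reg}).
\end{equation}
Let $t_i$ be the functions obtained in the same way from the constant function $1$.

\smallskip
\textbf{Step 3: division.} Regard $s=s_i$ or $t_i$ as a section of the trivial line bundle with metric $h=e^{-\varphi_i}$, whose curvature is $\omega_i$. Let $\nabla$ be the Chern connection. The Ricci curvature of $\omega_i$ is uniformly bounded, so on $U_{reg}$ the Bochner formulas (as in \cite[Section 2]{DS1}) give, weakly,
\begin{gather*}
\Delta|s|_h^2\geq2|\nabla s|_h^2-c|s|_h^2,\\
\Delta|s|_h\geq-c|s|_h,\qquad \Delta|\nabla s|_h\geq-c|\nabla s|_h,
\end{gather*}
with $c=c(n)$. For each fixed $i$, the functions $s$ and $\varphi_i$ are locally Lipschitz on $U$ by Lemma \ref{elliptic}(2). So $|s|_h$ and $|\nabla s|_h=|\partial s-s\,\partial\varphi_i|e^{-\varphi_i/2}$ are locally bounded on $U$. Integrating the first inequality against squares of cutoff functions, and using \eqref{cutoff} and \eqref{L2}, we bound the $L^2$ norm of $|\nabla s|_h$ on the ball of radius $6$ about $p$ in $X_i$, uniformly in $i$. Lemma \ref{elliptic}(1) then bounds $|s|_h$ and $|\nabla s|_h$ uniformly on the ball of radius $5$.

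As $X_{reg}$ is convex, the functions $|t_i|_h$ are equicontinuous on the ball of radius $4$. By \eqref{gauge} and \eqref{L2} they converge to $e^{-\psi/2}$ in $L^2_{loc}(C_{reg})$, and hence uniformly on the ball of radius $3$. So on this ball $t_i$ has no zero, and $f_i=s_i/t_i$ is holomorphic and uniformly bounded. By \eqref{L2}, $f_i\to f$ in $L^2$ on compact subsets of $B(o,3)\cap C_{reg}$. By Lemma \ref{elliptic}(2), the convergence is uniform on the ball of radius $2$.
\end{proof}

\section{Uniqueness of the tangent cone: Calabi-Yau case}\label{CY}

By Proposition \ref{onecone}, an isomorphism of tangent cones is biholomorphic and commutes with dilations. It therefore identifies the graded coordinate rings. So Theorem \ref{main1}, in its strong form, is the following statement.

\begin{theorem}\label{strong}
Any two tangent cones at $p$ are isomorphic.
\end{theorem}

Let $B_i$ be the unit ball about $p$ in $X_i$, so that $B_{i+1}\subset B_i$. Let $\Hi_i$ be the space of square integrable holomorphic functions on $B_i$. Since $B_i$ is connected and normal, $\Hi_i$ is a subspace of the analytic local ring $\Op$. By Theorem \ref{song}, $\Op=\bigcup_i\Hi_i$. For $0\neq f\in\Hi_i$ put
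\[
\|f\|_i^2=\int_{B_i}|f|^2\omega_i^n,\qquad N_i(f)=\log_2\frac{\|f\|_i}{\|f\|_{i+1}}\geq-n.
\]
On a tangent cone $C$, the corresponding norms are
\[
\|f\|_{C,k}^2=4^{nk}\int_{B(o,2^{-k})}|f|^2\omega_C^n,\qquad k\in\mathbb Z.
\]
The closure of the flow of $Jr\partial_r$ is a compact torus, which acts unitarily on the $L^2$ holomorphic functions on each ball about $o$. Averaging Taylor series at $o$ shows that its weight spaces are the $R_d(C)$. So an $L^2$ holomorphic function on $B(o,2^{-k})$ has an orthogonal expansion $f=\sum f^{(d)}$ with $f^{(d)}\in R_d(C)$, and
\begin{equation}\label{parseval}
\|f\|_{C,k}^2=\sum_d4^{-kd}\|f^{(d)}\|_{C,0}^2.
\end{equation}

Suppose $X_i\to C$, and let $f_i\in\Hi_i$ with $\|f_i\|_i$ bounded. By Lemma \ref{elliptic}, a subsequence converges locally uniformly to a holomorphic function $f$ on $B(o,1)$. By volume convergence,
\begin{equation}\label{montel}
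\|f\|_{C,0}\leq\liminf\|f_i\|_i,\qquad \|f\|_{C,k}=\lim\|f_i\|_{i+k}\quad(k\geq1).
\end{equation}

\subsection{Rigidity of the holomorphic spectrum}

We will use the following connectedness principle twice.

\begin{lemma}\label{connected}
Let $a_i$ be a sequence in a metric space. To each tangent cone $C$ assign a point $a(C)$ of that space, depending only on the isomorphism class of $C$. Suppose that whenever $X_i\to C$, we have $a_i\to a(C)$ along a further subsequence. If $a(C)$ takes only countably many values, then it is independent of $C$.
\end{lemma}

\begin{proof}
Fix a tangent cone $C_0$ and put $\delta_i=\dist(a_i,a(C_0))$. Every subsequence has a further subsequence along which $X_i$ and $X_{i+1}$ converge to isomorphic cones, and $a_i$ and $a_{i+1}$ converge to the same point $a(C)$. So $\delta_i$ is bounded and $\delta_{i+1}-\delta_i\to0$. The limit points of such a sequence form an interval. They are exactly the numbers $\dist(a(C),a(C_0))$, so this interval is countable and contains $0$. Hence it is $\{0\}$.
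\end{proof}

List the degrees of $R(C)$ with multiplicity as $d_1(C)\leq d_2(C)\leq\cdots$. For large $i$ define
\[
\lambda_m(i)=\inf_{\substack{E\subset\Hi_i\\ \dim E=m}}\ \max_{0\neq f\in E}N_i(f).
\]

\begin{proposition}\label{spectrum}
The number $d_m=d_m(C)$ is independent of $C$, and $\lambda_m(i)\to d_m$.
\end{proposition}

\begin{proof}
Suppose $X_i\to C$. Apply Proposition \ref{lift} to orthonormal homogeneous functions of degrees $d_1(C),\dots,d_m(C)$. The Gram matrices of the resulting functions for $\|\cdot\|_i$ and $\|\cdot\|_{i+1}$ tend to the identity and to $\operatorname{diag}(4^{-d_j(C)})$. So along a subsequence, $\lambda_m(i)$ has a limit $\lambda\leq d_m(C)$.

Now choose subspaces $E_i$ attaining the infimum up to $1/i$, with bases orthonormal for $\|\cdot\|_{i+1}$. These bases are bounded for $\|\cdot\|_i$. By \eqref{montel}, a subsequence converges to a basis of an $m$-dimensional space on which $\|f\|_{C,0}\leq2^\lambda\|f\|_{C,1}$. Some nonzero $f$ in this space has no component of degree less than $d_m(C)$. Then \eqref{parseval} gives $\lambda\geq d_m(C)$.

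Thus $\lambda_m(i)\to d_m(C)$ along a subsequence. By Theorem \ref{classical}(1), $d_m(C)$ takes countably many values, and Lemma \ref{connected} applies.
\end{proof}

Hence $\mu_d=\dim R_d(C)$ and the \emph{spectrum} $\Sp=\{d:\mu_d>0\}$ do not depend on $C$. The spectrum is closed under addition and meets each bounded interval in a finite set.

\subsection{Vanishing order of holomorphic functions}

\begin{lemma}\label{circles}
Let $a\in\mathbb R\setminus\Sp$. There is $i_0(a)$ such that for $i\geq i_0(a)$ and $0\neq f\in\Hi_i$, the inequality $N_i(f)\leq a$ implies $N_{i+1}(f)<a$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples $f_i$ with $i\to\infty$ and $\|f_i\|_{i+1}=1$. By \eqref{montel} we get a function $f$ on the unit ball of a tangent cone with $\|f\|_{C,0}\leq2^a$, $\|f\|_{C,1}=1$ and $\|f\|_{C,2}\leq2^{-a}$. By \eqref{parseval},
\[
\sum_{d\in\Sp}\big(4^{d-a}+4^{a-d}-2\big)\|f^{(d)}\|_{C,1}^2\leq0.
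\]
All the coefficients are positive, so $f=0$. This is a contradiction.
\end{proof}

For $0\neq f\in\Op$, the lemma shows that no $a\notin\Sp$ lies strictly between $\liminf N_i(f)$ and $\limsup N_i(f)$. So the limit
\[
v(f)=\lim_{i\to\infty}N_i(f)=-\lim_{i\to\infty}\frac{\log_2\|f\|_i}{i}
\]
exists, with $+\infty$ allowed. Put $v(0)=\infty$. If $v(f)=d$ is finite, a limit $g$ of the functions $f/\|f\|_{i+1}$ satisfies $\|g\|_{C,k}=2^{-(k-1)d}$ for all $k\geq1$. By \eqref{parseval}, $d\in\Sp$.

The second formula for $v$ gives $v(f+g)\geq\min(v(f),v(g))$. It also gives $v(fg)\geq v(f)+v(g)$, since $\sup_{B_{i+1}}|f|\leq c\|f\|_i$. So the ideals
\[
I_d=\{f\in\Op:v(f)\geq d\},\qquad I_{>d}=\{f\in\Op:v(f)>d\}
\]
define a multiplicative filtration.

\begin{lemma}\label{limits}
Suppose $X_i\to C$. Let $d\in\mathbb R$, and let $f_i\in\Hi_i$ with $\|f_i\|_i\leq c$.
\begin{enumerate}
\item If $f_i\in I_{>d}$ and $f_i\to f$ locally uniformly on $B(o,1)$, then $f^{(e)}=0$ for all $e\leq d$.
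\item Let $P\subset I_d$ be a finite dimensional subspace with $P\cap I_{>d}=0$. If $f_i\in P$, then a subsequence converges, uniformly on balls of every radius, to an element of $R_d(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $f_i\neq0$. Choose $a>d$ with $(d,a]\cap\Sp=\emptyset$.

(1) We have $v(f_i)>a$. By Lemma \ref{circles}, $N_j(f_i)>a$ whenever $j\geq i\geq i_0(a)$. So $\|f\|_{C,k}\leq c\,2^{-ka}$ for all $k\geq1$, and \eqref{parseval} gives the claim.

(2) For large $j$, the sets $\{[f]:N_j(f)<a\}$ are open in the projective space of $P$, and increase with $j$ by Lemma \ref{circles}. They cover it, since $v=d$ on $P\setminus\{0\}$. By compactness there is $j_0$ such that $N_j<a$ on $P\setminus\{0\}$ for all $j\geq j_0$. Hence $\|f_i\|_{i-k}\leq c\,2^{ka}$ for $0\leq k\leq i-j_0$. By Lemma \ref{elliptic}, a subsequence converges uniformly on balls of every radius to a holomorphic function $f$ on $C$, with $\|f\|_{C,-k}\leq c\,2^{ka}$ for all $k\geq0$. By \eqref{parseval}, $f^{(e)}=0$ for $e>d$. For $e<d$ we have $f_i\in I_{>e}$, so $f^{(e)}=0$ by (1).
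\end{proof}

\begin{proposition}\label{dimension}
For every $d\in\Sp$ we have $\dim I_d/I_{>d}=\mu_d$.
\end{proposition}

\begin{proof}
Let $P$ be as in Lemma \ref{limits}(2). Bases of $P$ orthonormal for $\|\cdot\|_i$ converge, along a subsequence, to an orthonormal set in $R_d(C)$. So $\dim I_d/I_{>d}\leq\mu_d$.

Let $a>0$ with $a\notin\Sp$, and put $m=\sum_{d<a}\mu_d$. Then $d_m<a$. By Proposition \ref{spectrum}, for some $i\geq i_0(a)$ there is an $m$-dimensional space $E\subset\Hi_i$ with $N_i<a$ on $E\setminus\{0\}$. By Lemma \ref{circles}, $E\cap I_{>a}=0$. Therefore
\[
\sum_{d\in\Sp,\ d<a}\dim I_d/I_{>d}=\dim\Op/I_{>a}\geq\sum_{d\in\Sp,\ d<a}\mu_d,
\]
and equality holds term by term.
\end{proof}

\subsection{Multiplication tables}

Fix a positive integer $D$. With $d$ running over $\Sp\cap[0,D]$, put
\[
V=\bigoplus_d\mathbb C^{\mu_d},\qquad G=\prod_dGL(\mu_d,\mathbb C),\qquad G_c=\prod_dU(\mu_d).
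\]
Let $M$ be the finite dimensional vector space of graded bilinear maps $V\times V\to V$. The group $G$ acts linearly on $M$, and $M/G_c$ is a metric space. Suppose a graded algebra has pieces of dimensions $\mu_d$. If we discard the degrees above $D$ and choose a basis of each remaining piece, its structure constants form a point of $M$, which we call a \emph{table}. Changing the bases moves the table in its $G$-orbit.

For a tangent cone $C$, let $b(C)$ be the table of $R(C)$ in bases orthonormal for $\|\cdot\|_{C,0}$. Its class $[b(C)]\in M/G_c$ depends only on the isomorphism class of $C$.

Choose once and for all splittings $I_d=P_d\oplus I_{>d}$. By Proposition \ref{dimension}, $\dim P_d=\mu_d$. For large $i$, let $b_i$ be the table of $\bigoplus I_d/I_{>d}$ given by bases of the $P_d$ that are orthonormal for $\|\cdot\|_i$. The class $[b_i]\in M/G_c$ is well defined. All the $b_i$ are tables of the same algebra, so they lie in one $G$-orbit $O\subset M$.

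\begin{proposition}\label{tables}
If $X_i\to C$, then $[b_i]\to[b(C)]$ along a subsequence. In particular, $b(C)\in\overline O$ for every tangent cone $C$.
\end{proposition}

\begin{proof}
By Lemma \ref{limits}(2), we may assume that the chosen bases of each $P_d$ converge to an orthonormal basis of $R_d(C)$. Let $f_i\in P_d$ and $g_i\in P_e$ be basis vectors, with limits $f$ and $g$, where $d+e\leq D$. Write
\[
f_ig_i=h_i+k_i,\qquad h_i\in P_{d+e},\quad k_i\in I_{>d+e}.
\]
These germs lie in a fixed finite dimensional space, hence in $\Hi_i$ for large $i$. The corresponding entries of $b_i$ are the inner products of $h_i$ with the basis of $P_{d+e}$. So it suffices to show that $h_i\to fg$ uniformly on the unit balls, along a subsequence.

Put $\tau_i=1/\max(1,\|h_i\|_i)$. By Lemma \ref{limits}(2), we may assume that $\tau_i\to\tau$ and $\tau_ih_i\to h\in R_{d+e}(C)$. Then $\tau_ik_i$ converges uniformly on balls to $\tau fg-h\in R_{d+e}(C)$. By Lemma \ref{limits}(1) this limit is zero. If $\tau=0$, we would have both $h=0$ and $\|h\|_{C,0}=1$. So $\tau>0$ and $h_i\to fg$.
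\end{proof}

\subsection{A counting argument to show the uniqueness}

The next lemma is a finiteness version of the slice argument in \cite[Section 3]{DS2}.

\begin{lemma}\label{orbits}
Let $M$ be a finite dimensional algebraic representation of a complex linear algebraic group $G$, and let $O\subset M$ be an orbit. Then $\overline O$ contains only finitely many orbits with reductive stabilizer.
\end{lemma}

\begin{proof}
Fix $k\leq\dim G$, and let $Y$ be the set of points of $\overline O$ whose stabilizer is reductive of dimension $k$. It suffices to show that $Y$ consists of finitely many orbits. Let $x\in Y$, and let $H$ be the identity component of its stabilizer. Write $\mathfrak g$ and $\mathfrak h$ for the Lie algebras. Since $H$ is reductive, there are an $H$-invariant splitting $M=\mathfrak gx\oplus W$ and an $H$-equivariant linear projection $\Pi$ of $M$ onto the space of $H$-fixed vectors. Put
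\[
Q=\{y\in x+W:\ \mathfrak gy+W=M\}.
\]
This is a Zariski open neighbourhood of $x$ in $x+W$, and the action map $G\times Q\to M$ is a submersion. Hence $GQ$ is Zariski open, and $O\cap Q$ is dense in $\overline O\cap Q$.

For $y\in Q$, the map $\mathfrak g\to M/W$, $\zeta\mapsto\zeta y$, is onto and vanishes on $\mathfrak h$. Since $\dim M/W=\dim\mathfrak g-k$, we get
\begin{equation}\label{slice}
\{\zeta\in\mathfrak g:\ \zeta y\in W\}=\mathfrak h.
\end{equation}
The transverse intersection $O\cap Q$ therefore has tangent space $\mathfrak gy\cap W=\mathfrak hy$ at $y$, and $\Pi$ vanishes on this space. So $\Pi$ is constant on each of the finitely many components of the variety $O\cap Q$. By density, $\Pi(\overline O\cap Q)$ is finite.

If $y\in Y\cap Q$, the Lie algebra of its stabilizer lies in $\mathfrak h$ by \eqref{slice}, and has dimension $k$. So $H$ fixes $y$, and $y=\Pi(y)$. Thus $Y\cap Q$ is finite, and $Y\cap GQ$ consists of finitely many orbits. The Zariski topology is Noetherian, so finitely many of the open sets $GQ$ cover $Y$.
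\end{proof}

\begin{proof}[Proof of Theorems \ref{strong} and \ref{main1}]
Let $\mathcal C_D$ be the class of tangent cones $C$ at $p$ such that $R(C)$ has a presentation with homogeneous generators and relations of degree at most $D$. Since $R(C)$ is finitely generated, each tangent cone lies in $\mathcal C_D$ for all large $D$.

Let $C,C'\in\mathcal C_D$. A graded isomorphism between $R(C)$ and $R(C')$ modulo degrees above $D$ sends the generators to elements which satisfy the relations, and so does its inverse. It therefore extends uniquely to a graded isomorphism $R(C)\to R(C')$. Together with Theorem \ref{classical}(2) and (3), this has two consequences.
\begin{enumerate}
\item[(a)] The stabilizer of $b(C)$ in $G$ is $\Aut(C)$, and so is reductive.
\item[(b)] If $b(C)$ and $b(C')$ lie in the same $G$-orbit, then some isomorphism of Fano cones $C\to C'$ carries $\omega_C$ to $\omega_{C'}$. The regular sets are dense and convex, so it is an isomorphism of tangent cones.
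\end{enumerate}
By Proposition \ref{tables}, Lemma \ref{orbits} and (a), the tables of the cones in $\mathcal C_D$ lie in finitely many orbits. By (b), $\mathcal C_D$ contains finitely many isomorphism classes. Taking the union over $D$, we see that there are only countably many isomorphism classes of tangent cones at $p$.

Now let $C$ and $C'$ be any two tangent cones, and choose $D$ with $C,C'\in\mathcal C_D$. For this $D$, the class $[b(\cdot)]\in M/G_c$ takes countably many values on the set of all tangent cones. By Proposition \ref{tables}, Lemma \ref{connected} applies with $a_i=[b_i]$. Hence $[b(C)]=[b(C')]$, and $C$ is isomorphic to $C'$ by (b).
\end{proof}

\section{Uniqueness of the tangent cone: canonically polarized case}\label{canonical}

It remains to prove Lemma \ref{regular} for $\kappa=1$. The smooth approximations of $X$ are no longer Einstein. As in \cite{S,Fu}, we use the structure theorem of Tian-Wang.

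\begin{definition}[\cite{TW}]\label{ake}
A sequence of closed pointed K\"ahler manifolds $(Y_j,g_j,y_j)$ of dimension $n$ is \emph{almost K\"ahler-Einstein} if the following hold for some constants $\ell_j\in[-1,1]$.
\begin{enumerate}
\item $\Ric(g_j)\geq-g_j$, and the balls $B(y_j,1)$ have a uniform positive lower volume bound.
\item $\int_{Y_j}|\Ric(g_j)-\ell_jg_j|\to0$.
\item The flow $\partial_tg=-\Ric+\ell_jg$ starting at $g_j$ exists for $t\in[0,1]$, and its scalar curvature satisfies $\int_0^1\int_{Y_j}|\mathrm{Scal}-2n\ell_j|\to0$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{TW}}]\label{tw}
Let $Z$ be a pointed Gromov-Hausdorff limit of an almost K\"ahler-Einstein sequence. Then $\Reg(Z)$ is an open convex subset and a smooth K\"ahler-Einstein manifold, and $\Sigma(Z)$ has Hausdorff dimension at most $2n-4$. The unit ball of any tangent cone at a point of $\Sigma(Z)$ has Gromov-Hausdorff distance at least $\bar\epsilon(n)>0$ from the Euclidean unit ball.
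\end{theorem}

\begin{proof}[Proof of Theorem \ref{main2}]
The metrics $g_j$ on $X'$ in Theorem \ref{song} form an almost K\"ahler-Einstein sequence with $\ell_j=-1$; see \cite[Section 6]{TW} and \cite[Lemma 4.2]{S}. So Theorem \ref{tw} applies to $X$.

Let $C$ be the Gromov-Hausdorff limit of a subsequence of the $X_i$. Replacing $g_j$ by $4^ig_j$ and $\ell_j$ by $-4^{-i}$ multiplies the integrals in Definition \ref{ake} by at most a constant depending on $i$. By volume comparison, condition (1) holds uniformly in $i$ and $j$. Thus, if $j(i)$ grows fast enough, the manifolds $(X',4^ig_{j(i)})$, with suitable base points, form an almost K\"ahler-Einstein sequence converging to $C$. So Theorem \ref{tw} applies to $C$ as well.

A unit ball of almost Euclidean volume in a tangent cone is Gromov-Hausdorff close to the Euclidean ball \cite{CC}. The last assertion of Theorem \ref{tw} therefore gives the density gap. This proves Lemma \ref{regular} for $\kappa=1$. The rest of Sections \ref{prelim}--\ref{CY} was written for both values of $\kappa$, so Theorem \ref{strong} holds in this case too.
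\end{proof}

\end{document}
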